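\documentclass[reqno,a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Root and Rost solutions for arbitrary families of marginals]{Root and Rost Solutions to the Skorokhod Embedding Problem for Arbitrary Families of Marginals}
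\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cox and Grass described the Root and Rost embeddings of finitely many marginals by optimal stopping problems. We treat an arbitrary family of integrable laws on the line which increases in convex order, with no regularity in the index and with an arbitrary uniformly integrable delay. We prove that Root and Rost solutions exist and have an optimal stopping representation.

We then show that they are unique. The Root solution is a function of the Brownian path. The Rost solution is unique in law from the delay onwards, and needs only one uniform random variable, drawn at the start. Both are limits of the barrier solutions for finitely many marginals. For a continuum of marginals, earlier work covered the Root case only, and identified the laws of the stopped process, but not the stopping times, under a differentiability assumption.
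\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(W_t)_{t\ge0}$ be a Brownian motion with $W_0\sim\lambda$ and let $I\subseteq(0,\infty)$ be a non-empty index set. Let $(\mu_s)_{s\in I}$ be probability measures on $\R$ with finite first moments, such that $\lambda\le_c\mu_r\le_c\mu_s$ in convex order for $r\le s$. Such a family is called a \emph{peacock} \cite{HPRY}. The \emph{multi-marginal Skorokhod embedding problem} asks for finite, possibly randomised, stopping times $(\rho_s)_{s\in I}$ with
\begin{equation}\label{MMSEP}\tag{{\sf MMSEP}}
\rho_r\le\rho_s\ \text{ for } r\le s,\qquad W_{\rho_s}\sim\mu_s,\qquad (W_{t\wedge\rho_s})_{t\ge0}\ \text{ uniformly integrable}.
\end{equation}
We call such a family an \emph{embedding}. For one marginal this is the classical problem surveyed in \cite{Ob04}. When $I$ is an interval, $(W_{\rho_s})$ is a martingale with prescribed marginals, as in Kellerer's theorem \cite{Ke72}. In robust finance this case corresponds to call prices which are known at all maturities, and $\rho_s$ plays the role of realised variance, see \cite{Ho11}.

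We study the embeddings of Root \cite{Ro69} and Rost \cite{Ro71,Ro76}. For finite $I$ they are described by barriers. A closed set $R\subseteq\R_+\times\R$ is a \emph{Root barrier} if it contains, with each point $(t,x)$, all points $(t',x)$ with $t'\ge t$. It is a \emph{Rost barrier} if the same holds for $0\le t'\le t$. For infinite $I$ one cannot hit one barrier after another, so we use the extremal property of these embeddings as their definition. Write
\[
U_m(y):=-\int|y-x|\,m(\di x),\qquad \mu_{s,T}:=\law(W_{\rho_s\wedge T}).
\]

\begin{definition}\label{def:solution}
An embedding is a \emph{Root solution} if it minimises $U_{\mu_{s,T}}(y)$ among all embeddings, simultaneously for all $s\in I$, $T\ge0$ and $y\in\R$. It is a \emph{Rost solution} if it maximises all these quantities.
\end{definition}

By Tanaka's formula, $\E[(\rho_s-T)^+]=\int(U_{\mu_{s,T}}-U_{\mu_s})(y)\,\di y$. Hence a Root solution minimises, and a Rost solution maximises, $\E[\phi(\rho_s)]$ for every $s$ and every non-decreasing convex $\phi$. For finite $I$, Definition \ref{def:solution} gives the usual barrier embeddings, see Theorem \ref{thm:finite}.

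\subsubsection*{Summary of Known Results}
For one marginal, optimal stopping representations of $U_{\mu_{s,T}}$ appear in \cite{CoWa13,CoWa13b,De18}, and in \cite{GaObZo21} for Root embeddings of Markov processes. Backhoff, Cox, Grass and Huesmann \cite{BaCoGrHu} derived them from a switching identity for two independent processes.

For finite $I$, barrier solutions were constructed in \cite{BeCoHu20}. The Root representation is due to Cox, Ob{\l}\'oj and Touzi \cite{CoObTo19}. Cox and Grass \cite{CoGr23} found the Rost representation, and proved both representations for embeddings which start after an integrable delay. Their paper is our point of departure.

For $I=(0,1]$, Richard, Tan and Touzi \cite{RiTaTo20} studied the Root case, using the compactness theory of \cite{KaTaTo17}. They showed that the Root embeddings along finer and finer partitions are tight, and that their limit points are optimal embeddings. Assuming that $\partial_sU_{\mu_s}(y)$ exists, is continuous and has polynomial growth, they proved that all limit points have the same laws $\mu_{s,T}$. They described these laws by optimal stopping and by a variational inequality. This does not determine the stopping times, nor does it say whether they are randomised. We know of no earlier result for the Rost case with infinitely many marginals. The closest uniqueness theorem for general peacocks that we know concerns a different object, the shadow martingales of \cite{BrHuJu22}.

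\subsubsection*{Extensions to Arbitrary Families of Marginals}
Put $\mu_0:=\lambda$. A \emph{chain} ending at $s$ is a sequence $0=s_0<s_1<\dots<s_n=s$ with $s_1,\dots,s_n\in I$. A \emph{control} for this chain, with data $(T,y)$, is a sequence of stopping times
\[
0=\theta_{n+1}\le\theta_n\le\dots\le\theta_1\le T
\]
of a Brownian motion $Y$ started at $y$. We write $g_k:=U_{\mu_{s_{k-1}}}-U_{\mu_{s_k}}\ge0$. The suprema below run over all chains ending at $s$ and all controls.

\begin{theorem}\label{thm:Root}
Every peacock has a Root solution. It is almost surely unique, and each $\rho_s$ is a stopping time for the augmented filtration of $W$. For all $s$, $T$ and $y$,
\[
U_{\mu_{s,T}}(y)=\sup\E\Big[U_\lambda(Y_{\theta_1})-\sum_{k=1}^n g_k(Y_{\theta_k})\ind_{\{\theta_k<T\}}\Big].
\]
\end{theorem}

\begin{theorem}\label{thm:Rost}
Every peacock has a Rost solution, and the joint law of $W$ and $(\rho_s)_{s\in I}$ is unique. The solution can be realised in the filtration generated by $W$ and one independent uniform random variable. For all $s$, $T$ and $y$,
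\[
U_{\mu_s}(y)-U_{\mu_{s,T}}(y)=\sup\E\Big[-\sum_{k=1}^n g_k(Y_{\theta_k})\Big].
\]
\end{theorem}

We also prove that the solutions for finitely many marginals converge, in probability for Root and in law for Rost, and that all of this holds with a delay. We work with one-dimensional Brownian motion only. For infinite $I$ we obtain the solutions as limits of barrier solutions, and do not claim that they are themselves hitting times.

The main difficulty is uniqueness. For finite $I$ it follows from the argument of Loynes \cite{Lo70} by induction over the marginals, and this induction is not available in general. We use two tools instead. The first is a version of the switching identities of \cite{BaCoGrHu,CoGr23} which holds for every embedding, with an explicit non-negative defect. The second is an exchange of the futures of two paths, a variant of the path swapping of \cite{Ro76,Ho11,BeCoHu17,BeCoHu20}. In the Root case it suffices to exchange a path with a copy restarted at a slightly later time. In the Rost case we show that randomisation after the start would make the progress of the embedding visible from the future of the path as well as from its past. A forward--backward martingale decomposition, in the spirit of \cite{LyZh88,FoPrSh95}, then forces a positive defect.

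\subsubsection*{Outline of the Paper}
Section \ref{sec:delayed} states the results with a delay and collects preliminaries. Section \ref{sec:finite} develops the two tools and treats finitely many marginals. Section \ref{sec:limit} passes to the limit. Section \ref{sec:unique} proves uniqueness and convergence.

\section{Delayed Root and Rost Solutions}\label{sec:delayed}

\subsection{The Delayed Problem and its Solutions}
We fix the joint law of $W$ and a finite, possibly randomised, stopping time $\eta$, the \emph{delay}, such that $(W_{t\wedge\eta})_{t\geq 0}$ is uniformly integrable. We do not assume $\E[\eta]<\infty$. From now on $\rho_0:=\eta$ and $\mu_0:=\law(W_\eta)$, and we assume $\mu_0\le_c\mu_s$ for $s\in I$.

An \emph{embedding} is a solution of \eqref{MMSEP} with $\rho_s\ge\eta$, on any filtered probability space which carries $W$ and $\eta$. We identify it with the law of $(W,\eta,(\rho_s)_{s\in I})$. Filtrations satisfy the usual conditions. Root and Rost solutions are as in Definition \ref{def:solution}. We abbreviate
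\[
u_s(T,y):=U_{\mu_{s,T}}(y)=-\E|W_{\rho_s\wedge T}-y|,\qquad s\in I\cup\{0\}.
\]
The function $u_0$ is the same for all embeddings. For a chain and a control put
\begin{align*}
\Phi&:=\E\Big[u_0(T-\theta_1,Y_{\theta_1})-\sum_{k=1}^n g_k(Y_{\theta_k})\ind_{\{\theta_k<T\}}\Big],\\
\bar\Phi&:=\E\Big[U_{\mu_0}(Y_{\theta_1})-u_0(T-\theta_1,Y_{\theta_1})-\sum_{k=1}^n g_k(Y_{\theta_k})\Big].
\end{align*}

\begin{theorem}\label{thm:rep}
Root and Rost solutions exist. For all $s\in I$, $T\ge0$ and $y\in\R$,
\begin{align}
u_s(T,y)&=\sup\Phi&&\text{for a Root solution},\label{eq:repRoot}\\
U_{\mu_s}(y)-u_s(T,y)&=\sup\bar\Phi&&\text{for a Rost solution}.\label{eq:repRost}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:uRoot}
There are Borel functions $F_s$ such that every Root solution satisfies $\rho_s=\eta+F_s(\eta,W_{\eta+\cdot})$ almost surely, for each $s\in I$.
\end{theorem}

\begin{theorem}\label{thm:uRost}
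The law of $(\eta,W_{\eta+\cdot},(\rho_s)_{s\in I})$ is the same for all Rost solutions. There is a Rost solution of the form $\rho_s=\eta+\bar F_s(\eta,W_{\eta+\cdot},\xi)$, where $\xi$ is an independent uniform random variable which is known at time $0$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $\pi_m\subseteq I$ be finite sets. Suppose that for each $s\in I$ we are given $s^m\in\pi_m$ with $U_{\mu_{s^m}}\to U_{\mu_s}$ pointwise. Let $\rho^m$ be a Root (resp.\ Rost) solution for $(\mu_s)_{s\in\pi_m}$, and $\rho$ one for $(\mu_s)_{s\in I}$. In the Root case $\rho^m_{s^m}\to\rho_s$ in probability. In the Rost case the finite-dimensional distributions of $(\rho^m_{s^m})_{s\in I}$ converge to those of $\rho$, jointly with $(\eta,W_{\eta+\cdot})$.
\end{theorem}

Theorems \ref{thm:Root} and \ref{thm:Rost} are the case $\eta=0$. Theorem \ref{thm:conv} applies to every weakly right-continuous peacock on $(0,1]$ and every sequence of partitions with mesh tending to zero, with $s^m:=\min(\pi_m\cap[s,1])$. Example \ref{ex:sharp} shows that Theorem \ref{thm:uRost} cannot be strengthened to the form of Theorem \ref{thm:uRoot}.

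\subsection{Preliminaries}
Let $L^x(X;J)$ be the local time which a process $X$ accumulates at $x$ during the set of times $J$, and let $L^x_t:=L^x(W;[0,t])$. We use jointly continuous versions with $\int L^x_t\,\di x=t$, and refer to \cite{ReYo99} for stochastic calculus. Let $\kappa(t,x)\le\sqrt{t^+}$ be the expected local time at $x$, up to time $t^+$, of a Brownian motion started at $0$.

Let $\rho$ be a finite stopping time and $u(t,x):=-\E|W_{\rho\wedge t}-x|$. This function is continuous. Tanaka's formula and the strong Markov property give
\begin{equation}\label{eq:u}
u(t,x)=U_\lambda(x)-\E[L^x_{\rho\wedge t}]=-\E|W_t-x|+\E[\kappa(t-\rho,W_\rho-x)].
\end{equation}

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}[(i)]
\item Given $\lambda$, the function $u$ and the law of $(\rho,W_\rho)$ determine each other. They also determine the measures $\P[W_t\in\cdot\,,\rho>t]$.
\item Let $W_\rho\sim\mu$ be integrable. Then $(W_{\rho\wedge t})$ is uniformly integrable if and only if $u(t,0)\ge U_\mu(0)$ for all $t$, that is, $\E[L^0_\rho]\le U_\lambda(0)-U_\mu(0)$. In this case $\E[L^x_\rho]=U_\lambda(x)-U_\mu(x)$ for all $x$.
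\item We have $\E[e^{-\rho}]=1-\int_0^\infty e^{-t}\int(U_\lambda(x)-u(t,x))\,\di x\,\di t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:u}, the law of $(\rho,W_\rho)$ determines $u$. Conversely, $U_\lambda-u(t,\cdot)$ is the density of $\int_0^t\P[W_r\in\cdot\,,\rho>r]\,\di r$. By right-continuity, $u$ determines $\P[W_t\in\cdot\,,\rho>t]$. Subtracting this from $\law(W_{\rho\wedge t})$ gives $\P[W_\rho\in\cdot\,,\rho\le t]$.

(ii) The condition reads $\E|W_{\rho\wedge t}|\le\E|W_\rho|$. It is necessary by Jensen's inequality. By the lemmas of Fatou and Scheff\'e it implies $W_{\rho\wedge t}\to W_\rho$ in $L^1$. The last claim follows on letting $t\to\infty$ in \eqref{eq:u}.

(iii) The inner integral equals $\E[\rho\wedge t]$.
\end{proof}

In particular, every embedding satisfies
\begin{equation}\label{eq:cont}
0\le u_r(t,x)-u_s(t,x)\le U_{\mu_r}(x)-U_{\mu_s}(x)=\E[L^x(W;[\rho_r,\rho_s])],\qquad r\le s.
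\end{equation}

\subsubsection*{Reduction to a Countable Index Set}
If $\mu_r=\mu_s$, then $\rho_r=\rho_s$ almost surely by \eqref{eq:cont}. We may therefore assume that the $\mu_s$, $s\in I$, are distinct. Potentials are $1$-Lipschitz, so there is a countable $Q\subseteq I$ such that each $U_{\mu_s}$ is the pointwise limit of $U_{\mu_{q_m}}$ along a monotone sequence $q_m\in Q$ which lies on one side of $s$. We may include any given countable subset of $I$ in $Q$. By \eqref{eq:cont}, every embedding satisfies $\rho_{q_m}\to\rho_s$ almost surely and $u_{q_m}\to u_s$.

Conversely, these limits extend any embedding of $(\mu_q)_{q\in Q}$ to $I$. Indeed, the limit $\rho_s$ is finite because $\E[L^0_{\rho_{q_m}}]$ is bounded. It embeds $\mu_s$, and Lemma \ref{lem:basic}(ii) gives uniform integrability. For $r<s$ the two approximating sequences are eventually ordered, because $\mu_r\ne\mu_s$.

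Thus embeddings for $I$ and for $Q$ correspond to each other, and so do Root and Rost solutions. \emph{In the proofs we assume that $I$ is countable.} Embeddings are then laws on the Polish space $C(\R_+)\times\R_+\times\R_+^I$. We fix weights $w_s>0$ with $\sum_{s\in I}w_s=1$ and put
\[
\Psi:=\sum_{s\in I}w_s\,\E[e^{-\rho_s}].
\]
By Lemma \ref{lem:basic}(iii), a Root solution minimises $\Psi$ among embeddings, and a Rost solution maximises it.

The next lemma is a standard compactness argument, compare \cite{BaCh77,KaTaTo17}.

\begin{lemma}\label{lem:compact}
For $m\in\mathbb N$ let $(\rho^m_s)_{s\in I}$ be finite stopping times with $\rho_s^m\ge\eta$ and $(W_{t\wedge\rho^m_s})$ uniformly integrable. Suppose that the potential of $\law(W_{\rho^m_s})$ converges pointwise to $U_{\mu_s}$, and that for each pair $r<s$ we have $\rho^m_r\le\rho^m_s$ for large $m$. Then the laws of $(W,\eta,\rho^m)$ are tight. Every limit point is an embedding, and $u^m_s\to u_s$ pointwise along the corresponding subsequence.
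\end{lemma}

\begin{proof}
Tightness follows from $\P[\rho^m_s>t]\le\P[L^0_t\le M]+\E[L^0_{\rho^m_s}]/M$ and Lemma \ref{lem:basic}(ii). A law describes a Brownian motion with stopping times exactly when, for each $t$, the process $W_{t+\cdot}-W_t$ is a standard Brownian motion independent of $(W_{\cdot\wedge t},\eta\wedge t,(\rho_s\wedge t)_s)$. This condition is closed under weak convergence. The variables $W_{\rho_s}$ and $W_{\rho_s\wedge t}$ are continuous functions on the canonical space, and $\sup_{r\le t}|W_r|$ is integrable with a fixed law. Hence the marginals, the functions $u_s$ and the condition of Lemma \ref{lem:basic}(ii) pass to the limit.
\end{proof}

\section{Finitely Many Marginals and their Optimal Stopping Representation}\label{sec:finite}

\subsection{A Switching Identity with Defect}
Let $\rho_0\le\dots\le\rho_n$ be any finite stopping times with $(W_{t\wedge\rho_n})$ uniformly integrable. In this subsection $\mu_k$, $u_k$, $g_k$, $\Phi$ and $\bar\Phi$ are formed from these times. Take a control whose Brownian motion $Y$ is independent of $W$ and the $\rho_k$. Put $J_k:=[\rho_{k-1},\rho_k]$ and $\hat J_k:=[\theta_{k+1},\theta_k]$, and define the \emph{defects}
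\begin{align*}
\Delta&:=\sum_{k=1}^n\Big(L^{W_{\rho_k}}\big(Y;\hat J_k\cap[0,T-\rho_k]\big)+\ind_{\{\theta_k<T\}}L^{Y_{\theta_k}}\big(W;J_k\cap[T-\theta_k,\infty)\big)\Big),\\
\bar\Delta&:=\sum_{k=1}^n\Big(L^{W_{\rho_k}}\big(Y;\hat J_k\cap[T-\rho_k,\infty)\big)+L^{Y_{\theta_k}}\big(W;J_k\cap[0,T-\theta_k]\big)\Big).
\end{align*}

\begin{proposition}\label{prop:switch}
We have
\begin{align}
u_n(T,y)&=\Phi+\E[\Delta],\label{eq:swRoot}\\
U_{\mu_n}(y)-u_n(T,y)&=\bar\Phi+\E[\bar\Delta].\label{eq:swRost}
\end{align}
\end{proposition}

\begin{proof}
For a function $f$ on $\R_+\times\R$ write $f[\theta]:=\E[f(T-\theta,Y_\theta)]$. The function $(t,x)\mapsto\E|W_t-x|$ solves the heat equation, so its value at $(T-r,Y_r)$ is a martingale in $r\in[0,T]$. For fixed $a\ge 0$ and $x\in\R$, the process
\[
\kappa(T-a-r,x-Y_r)+L^x\big(Y;[0,r]\cap[0,T-a]\big)
\]
is also a martingale, namely the conditional expectation of $L^x(Y;[0,T-a])$. Apply optional stopping, integrate over $(a,x)\sim\law(\rho_k,W_{\rho_k})$ and use \eqref{eq:u}. This gives
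\begin{equation}\label{eq:core1}
u_k[\theta_{k+1}]-u_k[\theta_k]=\E\big[L^{W_{\rho_k}}(Y;\hat J_k\cap[0,T-\rho_k])\big].
\end{equation}
Tanaka's formula for $Y$ gives $U_{\mu_k}[\theta_{k+1}]-U_{\mu_k}[\theta_k]=\E[L^{W_{\rho_k}}(Y;\hat J_k)]$. Hence $\bar u_k:=U_{\mu_k}-u_k$ satisfies
\begin{equation}\label{eq:core2}
\bar u_k[\theta_{k+1}]-\bar u_k[\theta_k]=\E\big[L^{W_{\rho_k}}(Y;\hat J_k\cap[T-\rho_k,\infty))\big].
\end{equation}
By \eqref{eq:u} and Lemma \ref{lem:basic}(ii) we also have
\begin{align}
(u_k-u_{k-1})(t,x)&=\ind_{\{t>0\}}\big(-g_k(x)+\E[L^x(W;J_k\cap[t,\infty))]\big),\label{eq:core3}\\
(\bar u_k-\bar u_{k-1})(t,x)&=-g_k(x)+\E[L^x(W;J_k\cap[0,t])].\label{eq:core4}
\end{align}
Now use the telescoping sum
\[
u_n(T,y)=u_0[\theta_1]+\sum_{k=1}^n\big(u_k[\theta_{k+1}]-u_k[\theta_k]\big)+\sum_{k=1}^n(u_k-u_{k-1})[\theta_k].
\]
Inserting \eqref{eq:core1} and \eqref{eq:core3} gives \eqref{eq:swRoot}. The same sum for $\bar u$, with \eqref{eq:core2} and \eqref{eq:core4}, gives \eqref{eq:swRost}.
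\end{proof}

Since the defects are non-negative, every embedding satisfies
\begin{equation}\label{eq:weak}
u_s(T,y)\ge\sup\Phi,\qquad U_{\mu_s}(y)-u_s(T,y)\ge\sup\bar\Phi.
\end{equation}
The right-hand sides do not depend on the embedding. So an embedding for which the first (resp.\ second) inequality is always an equality is a Root (resp.\ Rost) solution.

\subsection{The Exchange Argument}
In this subsection $I$ is countable, but need not be finite. Fix an embedding and a finite stopping time $\sigma\ge\eta$, which may depend on an independent auxiliary random variable. The \emph{past} and the \emph{future} at $\sigma$ are
\[
\p:=\big(\sigma,\eta,W_{\cdot\wedge\sigma},(\rho_s\wedge\sigma)_s\big),\qquad (B,\tau):=\big(W_{\sigma+\cdot}-W_\sigma,((\rho_s-\sigma)^+)_s\big).
\]
Let $\Lambda(\p):=\{s\in I:\rho_s<\sigma\}$ be the set of indices already used. A \emph{plan} is the law of a standard Brownian motion $B$ together with an increasing family $\tau$ of finite, possibly randomised, stopping times. It is \emph{admissible} for $\p$ if $\tau_s=0$ for $s\in\Lambda(\p)$. We use three standard facts.
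\begin{itemize}
\item By the strong Markov property, the conditional law $K(\p)$ of the future given the past is an admissible plan. Mixtures of plans are plans.
\item We may keep the past, draw the future from any admissible plan which depends measurably on the past, and define the new times as $\rho_s\wedge\sigma+\tau_s$. The result is again a Brownian motion with increasing stopping times, and the law of $(W,\eta)$ is unchanged.
\item Two plans can be \emph{run together}: we use the same $B$ and make $\tau^1,\tau^2$ conditionally independent given $B$. As in the Yamada--Watanabe construction, $B$ is a Brownian motion in the joint filtration. Hence $\tau^1\vee\tau^2$ and $\tau^1\wedge\tau^2$ define plans.
\end{itemize}

\begin{lemma}\label{lem:exchange}
Suppose that the embedding minimises (resp.\ maximises) $\Psi$. For $i=1,2$ let $\sigma^i$ be a stopping time as above, with law of the past $\Pi^i$ and plans $K^i$. Let $\gamma$ be a finite measure on pairs $(\p^1,\p^2)$ whose marginals are absolutely continuous with respect to $\Pi^1$ and $\Pi^2$. Assume that $\gamma$-almost everywhere
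\[
W^1_{\sigma^1}=W^2_{\sigma^2},\qquad\Lambda(\p^1)\subseteq\Lambda(\p^2),\qquad\sigma^1<\sigma^2\quad(\text{resp.\ }\sigma^1>\sigma^2).
\]
Then, for $\gamma$-almost every pair, running $K^1(\p^1)$ and $K^2(\p^2)$ together gives $\tau^1_s\ge\tau^2_s$ almost surely for all $s$.
\end{lemma}

\begin{proof}
Let $f_i$ be the densities of the marginals. After dividing $\gamma$ by $1+f_1(\p^1)+f_2(\p^2)$, we may assume that its marginals satisfy $\gamma^i\le\Pi^i$. We define two new laws. In the $i$-th law, the pasts in $\Pi^i-\gamma^i$ keep their plans. For the remaining pasts we draw a pair from $\gamma$ and run the two plans together. We then continue $\p^1$ by $\tau^1\vee\tau^2$ if $i=1$, and $\p^2$ by $\tau^1\wedge\tau^2$ if $i=2$. These plans are admissible because $\Lambda(\p^1)\subseteq\Lambda(\p^2)$. Consider the average of the two new laws.

Fix $s$. Nothing changes on $\{\tau^1_s\ge\tau^2_s\}$. On $\{\tau^1_s<\tau^2_s\}$ the index $s$ lies in neither set $\Lambda(\p^i)$, and the times $\sigma^1+\tau^1_s$, $\sigma^2+\tau^2_s$ are replaced by $\sigma^1+\tau^2_s$, $\sigma^2+\tau^1_s$. The two paths coincide after their respective times $\sigma^i$. So they exchange their stopping positions, and the sum of their local times at $0$ is preserved. By Lemma \ref{lem:basic}(ii), the average is an embedding. The change in $\Psi$ equals
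\[
\frac12\sum_sw_s\int\big(e^{-\sigma^1}-e^{-\sigma^2}\big)\,\E\Big[\big(e^{-\tau^2_s}-e^{-\tau^1_s}\big)\ind_{\{\tau^1_s<\tau^2_s\}}\Big]\,\di\gamma .
\]
If the conclusion fails, this is strictly negative (resp.\ positive), which contradicts optimality.
\end{proof}

\subsection{Barrier Solutions}
Let $I=\{1,\dots,n\}$. An embedding is of \emph{Root (resp.\ Rost) barrier type} if there are Root (resp.\ Rost) barriers $R_1,\dots,R_n$ such that, for all $k$ and $x$, almost surely
\begin{equation}\label{eq:barrier}
(\rho_k,W_{\rho_k})\in R_k\qquad\text{and}\qquad L^x\big(W;J_k\cap\{t:(t,x)\in R_k\}\big)=0.
\end{equation}
Successive hitting times of barriers have this property. So do Rost embeddings which are randomised at time zero, since $\{0\}\times\R$ may be added to a Rost barrier. The following theorem is essentially that of \cite{CoObTo19,CoGr23}. We include a proof because we do not assume that the delay is integrable.

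\begin{theorem}\label{thm:finite}
For finite $I$, Root and Rost solutions exist, and they are exactly the embeddings of the corresponding barrier type. One may take
\begin{equation}\label{eq:contact}
R_k=\{u_{k-1}-u_k=U_{\mu_{k-1}}-U_{\mu_k}\}\quad\text{(Root)},\qquad R_k=\{u_{k-1}=u_k\}\quad\text{(Rost)}.
\end{equation}
Formulas \eqref{eq:repRoot} and \eqref{eq:repRost} hold. The suprema are attained by the chain $1,\dots,s$ and the control
\begin{equation}\label{eq:control}
\theta_k:=\inf\{r\ge\theta_{k+1}:(T-r,Y_r)\in R_k\}\wedge T.
\end{equation}
\end{theorem}

\begin{proof}
Embeddings exist. Indeed, Strassen's theorem gives a martingale with marginals $\mu_0,\dots,\mu_n$, and its steps can be embedded one after another with uniform integrability, see \cite{Ob04}. By Lemma \ref{lem:compact}, $\Psi$ has a minimiser and a maximiser. Every solution optimises $\Psi$. It remains to show that an optimiser is of barrier type with the sets \eqref{eq:contact}, and that barrier type implies equality in \eqref{eq:weak}.

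Take an optimiser. The sets \eqref{eq:contact} are closed. In the Root case, $(t,x)\in R_k$ means $\E[L^x(W;J_k\cap[t,\infty))]=0$. In the Rost case it means $\E[L^x(W;J_k\cap[0,t])]=0$. So these sets are barriers, and the second condition in \eqref{eq:barrier} holds.

Suppose that the first condition fails for some $k$. Take two independent copies of the embedding and put $\sigma^1:=\rho^1_k$ and $x:=W^1_{\sigma^1}$. With positive probability, the second copy visits $x$ in the interior of $J^2_k$ at a time later (resp.\ earlier) than $\sigma^1$. Hence there is a rational $r$ such that $\sigma^2:=\inf\{t\ge r\vee\eta^2:W^2_t=x\}$ satisfies, with positive probability,
\begin{equation}\label{eq:visit}
\rho^2_{k-1}<\sigma^2<\rho^2_k\qquad\text{and}\qquad\sigma^1<\sigma^2\quad(\text{resp.\ }\sigma^1>\sigma^2).
\end{equation}
Let $\gamma$ be the law of the two pasts, restricted to the event that $\rho^2_{k-1}<\sigma^2$ and that $\sigma^1,\sigma^2$ are in this order. There $\Lambda(\p^1)\subseteq\{1,\dots,k-1\}\subseteq\Lambda(\p^2)$. Lemma \ref{lem:exchange} gives $\tau^2_k\le\tau^1_k=0$, which contradicts \eqref{eq:visit}.

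Now let an embedding be of Root barrier type, and use the control \eqref{eq:control}. If $r\le T-\rho_k$, then $(T-r,W_{\rho_k})\in R_k$. For $r\in[\theta_{k+1},\theta_k)$ we have $(T-r,Y_r)\notin R_k$. So $Y_r\ne W_{\rho_k}$ whenever both conditions hold, and the first local time in $\Delta$ vanishes. If $\theta_k<T$, then $(t,Y_{\theta_k})\in R_k$ for all $t\ge T-\theta_k$. So the second term vanishes almost surely, by \eqref{eq:barrier} and independence. In the Rost case the same argument applies with $r\ge T-\rho_k$ and $t\le T-\theta_k$, and for $\theta_k=T$ the interval $[0,T-\theta_k]$ carries no local time. Proposition \ref{prop:switch} completes the proof.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\lambda=\delta_0$, $\eta=1$ and $n=1$. Let $A\in\F_1$ satisfy $\P[A\,|\,W_1]=\frac12$. Put $\rho:=1$ on $A$, and $\rho:=\inf\{t\ge1:W_t\in\mathbb Z\}$ on $A^c$. The law of $W_\rho$ does not depend on $A$. Condition \eqref{eq:barrier} holds for the Rost barrier $([0,1]\times\R)\cup(\R_+\times\mathbb Z)$, so $\rho$ is a Rost solution. It is not a function of $W_{\eta+\cdot}$. The choices $A=\{2W_{1/2}>W_1\}$ and $A=\{2W_{1/2}<W_1\}$ show that its joint law with the path before $\eta$ is not unique.

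Randomisation is also needed without a delay. For $\mu=\frac12\delta_0+\frac14(\delta_{-1}+\delta_1)$, the Rost solution stops at time $0$ with probability $\frac12$, and otherwise on hitting $\pm1$.
\end{example}

\section{The Optimal Stopping Representation as a Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Let $\pi_m$ be finite sets which increase to $I$. Let $(\rho^m_s)_{s\in\pi_m}$ be a Root solution for $(\mu_s)_{s\in\pi_m}$, and put $\rho^m_s:=\eta$ for $s\notin\pi_m$. By Lemma \ref{lem:compact}, a subsequence converges to an embedding $\rho$, and $u^m_s\to u_s$. For $s\in\pi_m$, Theorem \ref{thm:finite} shows that $u^m_s(T,y)$ is the value of $\Phi$ for some chain and control. Hence $u_s(T,y)\le\sup\Phi$. By \eqref{eq:weak}, equality holds and $\rho$ is a Root solution. All Root solutions have the same functions $u_s$, so \eqref{eq:repRoot} holds for each of them. The Rost case is identical, with $U_{\mu_s}-u_s$ and $\bar\Phi$.

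For an uncountable index set, apply this to a countable set $Q$ containing $s$, and note that \eqref{eq:weak} holds for all chains in $I$.
\end{proof}

Comparing \eqref{eq:repRost} with \eqref{eq:swRost} gives the form of optimality which we need below. For a Rost solution, and all $s$, $T$ and $y$,
\begin{equation}\label{eq:zerodefect}
\inf\E[\bar\Delta]=0,
\end{equation}
where the infimum runs over all chains ending at $s$ and all controls with data $(T,y)$.

\section{Uniqueness and Convergence}\label{sec:unique}

\subsection{Uniqueness of the Root Solution}

\begin{proof}[Proof of Theorem \ref{thm:uRoot}]
Fix a Root solution and $s\in I$. Let $F_s(\eta,W_{\eta+\cdot})$ be the minimum of the support of the conditional law of $\rho_s-\eta$ given $(\eta,W_{\eta+\cdot})$. Then
\begin{equation}\label{eq:lower}
\rho_s-\eta\ge F_s(\eta,W_{\eta+\cdot})\quad\text{almost surely}.
\end{equation}
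For $\eps>0$ let $d_\eps:=\inf\{t\ge\eta+\eps:W_t=W_\eta\}$. These times are finite, and $d_\eps\downarrow\eta$ as $\eps\downarrow0$.

Apply Lemma \ref{lem:exchange} with $\sigma^1=\eta$ and $\sigma^2=d_\eps$. Under $\gamma$ the two pasts have the same value of $(\eta,W_\eta)$ and are conditionally independent given this value. The positions agree, $\Lambda(\p^1)=\emptyset$ and $\sigma^1<\sigma^2$. So $\rho_s-d_\eps\le\tau^1_s$, where $\rho_s$ and $d_\eps$ belong to the second copy. Given the whole second copy, $\tau^1_s$ has the conditional law which defines $F_s$, evaluated at $(\eta,W_{d_\eps+\cdot})$. Therefore
\[
\rho_s\le d_\eps+F_s(\eta,W_{d_\eps+\cdot})\quad\text{almost surely}.
\]
The pair $(\eta,W_{d_\eps+\cdot})$ has the same law as $(\eta,W_{\eta+\cdot})$. It follows that
\[
\E\big[e^{-(\rho_s-\eta)}\big]\ge\E\big[e^{-F_s(\eta,W_{\eta+\cdot})}\big]-\E\big[1-e^{-(d_\eps-\eta)}\big].
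\]
Letting $\eps\downarrow0$ shows that \eqref{eq:lower} is an equality.

The average of the laws of two Root solutions is a Root solution. Applying the result to this average shows that the same $F_s$ serves for both.
\end{proof}

The conditional probability of $\{\rho_s-\eta\le t\}$ given $(\eta,W_{\eta+\cdot})$ depends only on $\eta$ and the path on $[\eta,\eta+t]$. So for $\eta=0$ each $\rho_s$ is a stopping time for the augmented filtration of $W$, as claimed in Theorem \ref{thm:Root}.

\subsection{Uniqueness of the Rost Solution}
We work on the canonical space, with the augmented natural filtration $(\F_t)$ of the embedding. We put $\G_t:=\F_t\vee\sigma(W)$, where $\sigma(W)$ is generated by the whole path. The progress of the embedding is recorded by the \emph{level process}
\[
S_t:=\sum_{s\in I}w_s\ind_{\{\rho_s\le t\}}.
\]
It is adapted, non-decreasing and right-continuous. With $v_q:=\sum_{s\le q}w_s$, we have $\rho_q\le t$ if and only if $S_t\ge v_q$.

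Exchanges alone do not characterise the Rost solution. For the Gaussian peacock on the positive rationals and $\rho_s=s$, there is no pair of pasts to which the Rost version of Lemma \ref{lem:exchange} applies. Yet this embedding is not a Rost solution, by Proposition \ref{prop:rigid} below. Its level process is strictly increasing and can be read off from the time and the future of the path. We first show that a Rost solution never behaves in this way. We then show that randomisation after the delay would force such behaviour.

\subsubsection{A Local Time Estimate}

\begin{lemma}\label{lem:window}
For each $\delta\in(0,10^{-3}]$ there is $\eps\in(0,\delta)$ with the following property. Let $(B_t)_{t\in[0,5]}$ be a standard Brownian motion in some filtration, and let $(\rho_s)_{s\in I}$ be an increasing family of stopping times with level process $S$. Let $G_t$ be a Borel function of $t$ and $(B_{r\vee t})_{r\in[0,5]}$. Suppose that the event
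\[
A:=\{S_t=G_t\text{ for all }t\in[0,5],\text{ and }S\text{ is strictly increasing on }[0,5]\}
\]
has probability at least $1-\eps$.
\begin{enumerate}[(i)]
\item There is $q\in I$ with $\P[2<\rho_q\le5]\ge1-\delta$.
\item For every such $q$, every chain ending at $q$ and all $y_1,\dots,y_n\in[-\frac14,\frac14]$, we have, with $\rho_{s_0}:=0$,
\[
\E[N]\ge\frac1{40},\qquad\text{where }N:=\sum_{k=1}^nL^{y_k}\big(B;[\rho_{s_{k-1}},\rho_{s_k}]\cap[1,2]\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $t\in\{2,4\}$ and $q\in I$. The events $A_1:=\{\rho_q\le t\}$ and $A_2:=\{G_{t+1}<v_q\}$ are disjoint on $A$. Put $f_1(B_t):=\P[A_1|B_t]$ and $f_2(B_{t+1}):=\P[A_2|B_{t+1}]$. By the Markov property,
\[
\E[f_1(B_t)f_2(B_{t+1})]=\P[A_1\cap A_2]\le\eps.
\]
The product of the laws of $B_t$ and $B_{t+1}$ is absolutely continuous with respect to their joint law. Hence $\P[A_1]\P[A_2]\le\omega(\eps)$, for a universal function $\omega$ with $\omega(0+)=0$. Since $\P[\rho_q>t+1]\le\P[A_2]+\eps$, we obtain
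\begin{equation}\label{eq:mix}
\P[\rho_q\le t]\,\P[\rho_q>t+1]\le\omega(\eps)+\eps,\qquad t\in\{2,4\}.
\end{equation}

There is a $q$ with $\P[\rho_q>3]\ge\frac14$ and $\P[\rho_q\le4]\ge\frac14$. Otherwise, select for each $q$ one of these two events which has probability less than $\frac14$. Events of the same kind are nested, so the union of all selected events has probability at most $\frac12$. Outside this union no $\rho_q$ lies in $(3,4]$, and so $S_3=S_4$. This contradicts $\P[A]>\frac12$.

For this $q$, \eqref{eq:mix} gives $\P[2<\rho_q\le5]\ge1-8(\omega(\eps)+\eps)$. This is at least $1-\delta$ for small $\eps$.

(ii) Let $j(v)$ be the least $k$ with $v<v_{s_k}$, and $j(v):=n$ if there is none. Put
\[
H_t:=\sgn(B_t-y_{j(S_t)}),\qquad\hat H_t:=\sgn(B_t-y_{j(G_t)}).
\]
In the filtration generated by $(B_t)_{2-r\le t\le5}$, the reversed process $\hat B_r:=B_{2-r}$, $r\in[0,1]$, is a semimartingale. It satisfies $\di\hat B_r=\di\beta_r-\hat B_r\,\di r/(2-r)$ for a Brownian motion $\beta$. The process $\hat H_{2-r}$ is progressively measurable in this filtration. Define
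\[
M:=\int_1^2H_t\,\di B_t,\qquad\hat M:=\int_0^1\hat H_{2-r}\,\di\beta_r,\qquad D:=\int_1^2\hat H_t\frac{B_t}t\,\di t.
\]
Each of these has $L^2$ norm at most $1$, and $\E[M]=\E[\hat M]=0$. Since $|y_k|\le\frac14$, we have $\hat H_tB_t\ge|B_t|-\frac12$. Therefore
\[
\E[D]\ge\big(\sqrt{2/\pi}-\tfrac12\big)\log2\ge\tfrac15 .
\]

On $A':=A\cap\{\rho_q>2\}$, the intervals $[a_k,b_k]:=[\rho_{s_{k-1}},\rho_{s_k}]\cap[1,2]$ cover $[1,2]$. In the interior of the $k$-th interval we have $H_t=\hat H_t=\sgn(B_t-y_k)$. Local times, being continuous occupation densities, are unchanged by time reversal. So Tanaka's formula for $B$ and for $\hat B$ gives, on $A'$ and for each non-empty interval,
\begin{align*}
|B_{b_k}-y_k|-|B_{a_k}-y_k|&=\int_{a_k}^{b_k}H_t\,\di B_t+L^{y_k}(B;[a_k,b_k]),\\
|B_{a_k}-y_k|-|B_{b_k}-y_k|&=\int_{2-b_k}^{2-a_k}\hat H_{2-r}\,\di\hat B_r+L^{y_k}(B;[a_k,b_k]).
\end{align*}
The endpoints need not be stopping times in the reversed filtration. The formulas hold on subintervals with rational endpoints by the local property of stochastic integrals, and they extend to $[a_k,b_k]$ by continuity.

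Adding all these identities gives $2N=D-M-\hat M$ on $A'$. Since $N\ge0$ and $\P[A']\ge1-2\delta$, the Cauchy--Schwarz inequality yields $2\E[N]\ge\frac15-3\sqrt{2\delta}\ge\frac1{20}$.
\end{proof}

\subsubsection{Level Processes Determined by the Future}

\begin{proposition}\label{prop:rigid}
Consider a Rost solution, times $a<b$ and a Borel function $\Sigma:\R_+\times C(\R_+)\to[0,1]$. Let $A$ be the event that $\eta\le a$, that $S$ is strictly increasing on $[a,b]$, and that $S_t=\Sigma(t,W_{t+\cdot})$ for almost every $t\in[a,b]$. Then $\P[A]=0$.
\end{proposition}

\begin{proof}
Suppose that $\P[A]>0$. Put $G_t:=\limsup_m m\int_t^{t+1/m}\Sigma(r,W_{r+\cdot})\,\di r$. This is a Borel function of $(t,W_{t+\cdot})$, and on $A$ we have $S_t=G_t$ for all $t\in[a,b)$. Let $\chi>0$ be the probability that a standard Brownian motion stays in $[-\frac18,\frac18]$ until time $5$. Choose $\delta\in(0,10^{-3}]$ with $\sqrt5\,\delta\le\chi/80$, and let $\eps$ be as in Lemma \ref{lem:window}.

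\emph{Step 1: a window in which the conditions have high probability.}
Let $Z_t:=\P[A|\G_t]$. The function $t\mapsto\E[Z_t^2]$ is monotone, so there is $t_0\in(a,b)$ at which $t\mapsto Z_t$ is continuous in $L^2$. For small $h>0$, let $A_h$ be the event that $\eta\le t_0$, and that $S$ is strictly increasing and equal to $G$ on $[t_0,t_0+5h]$. Then $A\subseteq A_h\in\G_{t_0+5h}$, so $Z_{t_0+5h}=0$ outside $A_h$. Hence $\E[Z_{t_0}\ind_{A_h^c}]\to0$, and therefore $\P[\{Z_{t_0}>0\}\setminus A_h]\to0$ as $h\downarrow0$.

The $\sigma$-fields
\[
\Hc_h:=\F_{t_0}\vee\sigma(W_t-W_{t_0+5h}:t\ge t_0+5h)
\]
increase to $\G_{t_0}$ as $h\downarrow0$. By martingale convergence, $\P[A_h|\Hc_h]\to1$ in probability on the non-null event $\{Z_{t_0}>0\}$. Fix $h$ such that $\P[A_h|\Hc_h]\ge1-\eps$ with positive probability, and put $T:=t_0+5h$.

The increments of $W$ after $T$ are independent of $\F_T$. So, conditionally on $\Hc_h$, the process $B_t:=(W_{t_0+ht}-W_{t_0})/\sqrt h$, $t\in[0,5]$, is a standard Brownian motion with stopping times $(\rho_s-t_0)^+/h$. Moreover, $G_{t_0+ht}$ is then a Borel function of $t$ and the path of $B$ on $[t,5]$. Lemma \ref{lem:window} therefore applies under the regular conditional probabilities. Since $I$ is countable, there are $q\in I$, $y\in\R$ and a non-null event $C\in\Hc_h$ on which
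\[
\P[A_h|\Hc_h]\ge1-\eps,\qquad\P[t_0+2h<\rho_q\le T\,|\,\Hc_h]\ge1-\delta,\qquad|W_{t_0}-y|\le\sqrt h/8.
\]
In particular, $\eta\le t_0$ almost surely on $C$.

\emph{Step 2: the defect in the window.}
Take any chain ending at $q$ and any control with data $(T,y)$, and write $\rho_k$ for $\rho_{s_k}$. Under $\P[\,\cdot\,|C]$, the process $\tilde W_t:=W_{t_0+t}$ is a Brownian motion on $[0,5h]$. Put
\[
\tilde\rho_k:=(\rho_k\wedge T-t_0)^+,\qquad\tilde\theta_k:=\theta_k\wedge5h.
\]
Let $\tilde\Delta$ be the defect $\bar\Delta$ formed from $\tilde W$, $\tilde\rho$ and $\tilde\theta$ with horizon $5h$, and apply \eqref{eq:swRost} to these objects. The left-hand side vanishes because $\tilde\rho_n\le5h$. The first two terms of $\bar\Phi$ cancel because $\tilde\rho_0=0$. We obtain
\[
\E[\tilde\Delta\,|\,C]=\E\Big[\sum_{k=1}^nL^{Y_{\tilde\theta_k}}\big(W;J_k\cap[t_0,T]\big)\,\Big|\,C\Big].
\]
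With probability $\chi$, the process $Y$ stays within $\sqrt h/8$ of $y$ until time $5h$. In that case every $Y_{\tilde\theta_k}$ is within $\sqrt h/4$ of $W_{t_0}$. Conditioning on $Y$ and $\Hc_h$, Lemma \ref{lem:window}(ii) and Brownian scaling give
\begin{equation}\label{eq:low}
\E[\tilde\Delta\,|\,C]\ge\chi\sqrt h/40.
\end{equation}

\emph{Step 3: comparison with the full defect.}
We claim that on $C$
\begin{equation}\label{eq:compare}
\tilde\Delta\le\bar\Delta+\ind_{\{\rho_q>T\}}L^{W_T}(Y;[0,5h]).
\end{equation}
The $k$-th local time of $\tilde W$ in $\tilde\Delta$ vanishes if $\theta_k\ge5h$. Otherwise it equals $L^{Y_{\theta_k}}(W;J_k\cap[t_0,T-\theta_k])$, which is at most the corresponding term of $\bar\Delta$. The $k$-th local time of $Y$ in $\tilde\Delta$ vanishes if $\rho_k\le t_0$. If $t_0<\rho_k\le T$, then $5h-\tilde\rho_k=T-\rho_k$, and it is at most the corresponding term of $\bar\Delta$. If $\rho_k>T$, it equals $L^{W_T}(Y;[\tilde\theta_{k+1},\tilde\theta_k])$, and these terms sum to at most $L^{W_T}(Y;[0,5h])$. This proves \eqref{eq:compare}.

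Given $C$, the last term in \eqref{eq:compare} has expectation at most $\delta\sqrt{5h}\le\chi\sqrt h/80$. Together with \eqref{eq:low}, this gives $\E[\bar\Delta]\ge\P[C]\,\chi\sqrt h/80$. The bound does not depend on the chain or the control, which contradicts \eqref{eq:zerodefect}.
\end{proof}

\subsubsection{No Randomisation after the Delay}

\begin{proposition}\label{prop:nosplit}
For a Rost solution, every $q\in I$ and every $b>0$, the variable $\rho_q\ind_{\{\eta<b\}}$ is $\G_b$-measurable.
\end{proposition}

\begin{proof}
Suppose not. Since $\rho_q\wedge b$ is $\G_b$-measurable, there are $0<a<b<c$ such that
\[
A:=\{\eta\le a,\ 0<\P[\rho_q\le c\,|\,\G_b]<1\}
\]
has positive probability. Let $\xi$ be uniform on $[a,b]$ and independent of the embedding. In Step 1 we work under $\P[\,\cdot\,|\,\eta\le a]$, where $\xi$ agrees with the stopping time $\eta\vee\xi$. Put $V:=S_\xi$ and $Z:=W_{\xi+\cdot}$.

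\emph{Step 1: the states at which $\rho_q$ is undecided lie on a graph.}
Let $\varphi(\xi,V,Z)$ be the conditional probability of $\{\rho_q\le c\}$ given $(\xi,V,Z)$, and let $\mathcal S:=\{0<\varphi<1\}$. The triple $(\xi,V,Z)$ is measurable with respect to $\G_b\vee\sigma(\xi)$. By the tower property, $(\xi,V,Z)\in\mathcal S$ almost surely on $A$.

Take two copies of the whole model which share $Z$ and are conditionally independent given $Z$. The increments of $Z$ are independent of the past at $\xi$. So this is the same as drawing two pasts which are conditionally independent given their common position, and running their plans together. Almost surely no $\rho_s$ equals $\xi$, so $V^1\le V^2$ is equivalent to $\Lambda(\p^1)\subseteq\Lambda(\p^2)$. By Lemma \ref{lem:exchange},
\[
(\rho^1_q-\xi^1)^+\ge(\rho^2_q-\xi^2)^+\quad\text{almost surely on }\{\xi^1>\xi^2,\ V^1\le V^2\}.
\]
On this event the inequality rules out $\rho^1_q\le c<\rho^2_q$. Given the two triples, the latter has probability $\varphi(\xi^1,V^1,Z)(1-\varphi(\xi^2,V^2,Z))$. Hence, almost surely, if both triples lie in $\mathcal S$ and $\xi^1>\xi^2$, then $V^1>V^2$.

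Let $m_z$ be the conditional law of $(\xi,V)$ given $Z=z$, restricted to $\{(t,v):(t,v,z)\in\mathcal S\}$. Its first marginal has no atoms for almost every $z$, because $(\xi,W_\xi)$ has a density and is independent of the increments of $Z$. By symmetry, $t^1>t^2$ is then equivalent to $v^1>v^2$ for $m_z\otimes m_z$-almost every pair. So the distribution functions $\Gamma^1_z$ and $\Gamma^2_z$ of the two marginals satisfy $\Gamma^1_z(t)=\Gamma^2_z(v)$ for $m_z$-almost every $(t,v)$. Using generalised inverses, we obtain Borel functions $\Sigma$ and $\Theta$ with $v=\Sigma(t,z)$ and $t=\Theta(v,z)$ for $m_z$-almost every $(t,v)$. Since $\xi$ is independent of the embedding, almost surely on $A$ we have
\begin{equation}\label{eq:graph}
S_t=\Sigma(t,W_{t+\cdot})\quad\text{and}\quad t=\Theta(S_t,W_{t+\cdot})\qquad\text{for almost every }t\in[a,b].
\end{equation}

\emph{Step 2: $S$ is strictly increasing on $A$.}
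Fix rational $a'<b'$ in $[a,b]$. Let $\mathbb W$ be Wiener measure with Lebesgue initial distribution. For $t>a'$, the law of $(S_{a'},W_{t+\cdot})$ is absolutely continuous with respect to the $\sigma$-finite measure $\law(S_{a'})\otimes\mathbb W$. The sets $\{\Theta=t\}$ are disjoint, so all but countably many of them are null for this measure. By Fubini's theorem, almost surely $t\ne\Theta(S_{a'},W_{t+\cdot})$ for almost every $t\in[a',b']$. In view of \eqref{eq:graph}, $S_{a'}<S_{b'}$ almost surely on $A$.

Thus $A$ is contained, up to a null set, in the event of Proposition \ref{prop:rigid}. This contradicts $\P[A]>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uRost}]
Let $\P$ and $\P'$ be Rost solutions. They have the same functions $u_s$. By Lemma \ref{lem:basic}(i), they have the same laws of $(\rho_s,W_{\rho_s})$ and the same measures $\P[W_t\in\cdot\,,\rho_s>t]$, for $s\in I\cup\{0\}$. Fix $b>0$ outside the countable set of atoms of the $\rho_s$, $s\in I\cup\{0\}$, and put $\sigma:=\eta\vee b$. The events $\{\rho_s>b\}$ are nested, so $(W_b,S_b)$ has the same law on $\{\eta<b\}$ under $\P$ and $\P'$. On $\{\eta>b\}$ we have $\sigma=\eta$ and $\Lambda(\p)=\emptyset$. Hence the \emph{state} $(\sigma,W_\sigma,\Lambda(\p))$ has the same law under both solutions.

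Under $\P$, keep the past at $\sigma$. Take the plan which is the conditional law of the future given the state under $\P'$, and run it together with the original plan. This gives a second family $\rho''$ on the same Brownian path, with $\rho''_s\wedge b=\rho_s\wedge b$. The law of $(\rho''_s,W_{\rho''_s})$ comes from $\P$ on $\{\rho''_s<b\}$ and from $\P'$ on the complement. So it equals the common law of $(\rho_s,W_{\rho_s})$. By Lemma \ref{lem:basic}(i) and (ii), $\rho''$ is a Rost solution.

Choose between $\rho$ and $\rho''$ with an independent fair coin. The result is again a Rost solution. Apply Proposition \ref{prop:nosplit} to it at times $b'\uparrow b$. On $\{\eta<b\}$ it is a function of $(W,\eta,(\rho_s\wedge b)_s)$, and so does not depend on the coin. Hence $\rho=\rho''$ almost surely on $\{\eta<b\}$. It follows that
\begin{equation}\label{eq:future}
\big(W_{b+\cdot},((\rho_s-b)^+)_s\big)
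\end{equation}
has the same law on $\{\eta<b\}$ under $\P$ and $\P'$.

Let $b'<b$ be two such times. The variable \eqref{eq:future} at $b$ is a function of the one at $b'$. So its laws also agree on $\{\eta<b'\}$, and hence on $\{b'\le\eta<b\}$. Take partitions of $\R_+$ by such times, with mesh tending to zero, and evaluate \eqref{eq:future} at the first partition point after $\eta$. In the limit we find that $(\eta,W_{\eta+\cdot},(\rho_s-\eta)_s)$ has the same law under $\P$ and $\P'$.

For the last claim, let $\bar F_s(\eta,W_{\eta+\cdot},\xi)$ be the $\xi$-quantile of the conditional law of $\rho_s-\eta$ given $(\eta,W_{\eta+\cdot})$. These quantiles increase in $s$. The conditional distribution function at $t$ depends only on $\eta$ and the path on $[\eta,\eta+t]$, so the times $\eta+\bar F_s$ are stopping times once $\xi$ is added to $\F_0$. They give the same laws of $(\rho_s,W_{\rho_s})$. By Lemma \ref{lem:basic} they form a Rost solution.
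\end{proof}

\subsection{Convergence and Consequences}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Restrict attention to a countable set $Q$ as in Section \ref{sec:delayed}, which contains the finitely many indices of interest. For $r<s$ in $Q$ we have $r^m<s^m$ for large $m$, because $\mu_r\ne\mu_s$. So Lemma \ref{lem:compact} applies to $(\rho^m_{s^m})_{s\in Q}$.

The restriction of $\rho$ to $\pi_m$ is an embedding. Hence $u^m_{s^m}\le u_{s^m}$ in the Root case, and the reverse inequality holds in the Rost case. By \eqref{eq:cont}, $u_{s^m}\to u_s$. Every limit point is therefore a Root (resp.\ Rost) solution for $Q$. Theorems \ref{thm:uRoot} and \ref{thm:uRost} now give convergence in law of the whole sequence.

In the Root case, $(W,\eta,\rho^m_{s^m})$ converges in law to $(W,\eta,\rho_s)$, where $\rho_s$ is a Borel function of $(W,\eta)$ and the law of $(W,\eta)$ is fixed. Approximating this function in probability by continuous functions gives $\E[|\rho^m_{s^m}-\rho_s|\wedge1]\to0$.
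\end{proof}

Theorems \ref{thm:Root} and \ref{thm:Rost} attach two canonical martingales $(W_{\rho_s})_{s\in I}$ to every peacock. Uniqueness gives them the following properties.

\begin{corollary}
Let $\eta=0$ and let $\rho$ be the Root or the Rost solution. Then $(\rho_s,W_{\rho_s})_{s\in I}$ is a Markov process. If $I=(0,\infty)$, $\lambda=\delta_0$ and $\mu_s=\law(\sqrt s\,X)$ for a centred integrable random variable $X$, then $(\rho_{cs},W_{\rho_{cs}})_s$ has the same law as $(c\rho_s,\sqrt c\,W_{\rho_s})_s$ for every $c>0$.
\end{corollary}

\begin{proof}
Fix $r\in I$ and redraw the future at $\rho_r$ from its conditional law given $(\rho_r,W_{\rho_r})$. This preserves the law of each $(\rho_s,W_{\rho_s})$, so it gives a solution. By uniqueness the law of the embedding is unchanged, which is the Markov property. In the second case, the times $\rho_{cs}/c$ form a solution for the Brownian motion $W_{c\,\cdot}/\sqrt c$, and uniqueness applies again.
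\end{proof}

\begin{thebibliography}{99}

\bibitem{BaCoGrHu} J.~Backhoff, A.~M.~G. Cox, A.~Grass and M.~Huesmann. Switching identities by probabilistic means. arXiv preprint.

\bibitem{BaCh77} J.~R. Baxter and R.~V. Chacon. Compactness of stopping times. \emph{Z. Wahrsch. Verw. Gebiete} 40 (1977), 169--181.

\bibitem{BeCoHu17} M.~Beiglb\"ock, A.~M.~G. Cox and M.~Huesmann. Optimal transport and Skorokhod embedding. \emph{Invent. Math.} 208 (2017), 327--400.

\bibitem{BeCoHu20} M.~Beiglb\"ock, A.~M.~G. Cox and M.~Huesmann. The geometry of multi-marginal Skorokhod embedding. \emph{Probab. Theory Related Fields} 176 (2020), 1045--1096.

\bibitem{BrHuJu22} M.~Br\"uckerhoff, M.~Huesmann and N.~Juillet. Shadow martingales -- a stochastic mass transport approach to the peacock problem. arXiv:2006.10478.

\bibitem{CoGr23} A.~M.~G. Cox and A.~M. Grass. Delayed switching identities and multi-marginal solutions to the Skorokhod embedding problem. arXiv:2312.04218.

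\bibitem{CoObTo19} A.~M.~G. Cox, J.~Ob{\l}\'oj and N.~Touzi. The Root solution to the multi-marginal embedding problem: an optimal stopping and time-reversal approach. \emph{Probab. Theory Related Fields} 173 (2019), 211--259.

\bibitem{CoWa13} A.~M.~G. Cox and J.~Wang. Root's barrier: construction, optimality and applications to variance options. \emph{Ann. Appl. Probab.} 23 (2013), 859--894.

\bibitem{CoWa13b} A.~M.~G. Cox and J.~Wang. Optimal robust bounds for variance options. arXiv:1308.4363.

\bibitem{De18} T.~De~Angelis. From optimal stopping boundaries to Rost's reversed barriers and the Skorokhod embedding. arXiv:1505.02724.

\bibitem{FoPrSh95} H.~F\"ollmer, P.~Protter and A.~N. Shiryaev. Quadratic covariation and an extension of It\^o's formula. \emph{Bernoulli} 1 (1995), 149--169.

\bibitem{GaObZo21} P.~Gassiat, H.~Oberhauser and C.~Z. Zou. A free boundary characterisation of the Root barrier for Markov processes. \emph{Probab. Theory Related Fields} 180 (2021), 33--69.

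\bibitem{HPRY} F.~Hirsch, C.~Profeta, B.~Roynette and M.~Yor. \emph{Peacocks and Associated Martingales, with Explicit Constructions}. Springer, 2011.

\bibitem{Ho11} D.~Hobson. The Skorokhod embedding problem and model-independent bounds for option prices. In \emph{Paris-Princeton Lectures on Mathematical Finance 2010}, Springer, 2011, 267--318.

\bibitem{KaTaTo17} S.~K\"allblad, X.~Tan and N.~Touzi. Optimal Skorokhod embedding given full marginals and Az\'ema--Yor peacocks. \emph{Ann. Appl. Probab.} 27 (2017), 686--719.

\bibitem{Ke72} H.~G. Kellerer. Markov-Komposition und eine Anwendung auf Martingale. \emph{Math. Ann.} 198 (1972), 99--122.

\bibitem{Lo70} R.~M. Loynes. Stopping times on Brownian motion: some properties of Root's construction. \emph{Z. Wahrsch. Verw. Gebiete} 16 (1970), 211--218.

\bibitem{LyZh88} T.~J. Lyons and W.~A. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

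\bibitem{Ob04} J.~Ob{\l}\'oj. The Skorokhod embedding problem and its offspring. \emph{Probab. Surv.} 1 (2004), 321--390.

\bibitem{ReYo99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\bibitem{RiTaTo20} A.~Richard, X.~Tan and N.~Touzi. On the Root solution to the Skorokhod embedding problem given full marginals. \emph{SIAM J. Control Optim.} 58 (2020); arXiv:1810.10048.

\bibitem{Ro69} D.~H. Root. The existence of certain stopping times on Brownian motion. \emph{Ann. Math. Statist.} 40 (1969), 715--718.

\bibitem{Ro71} H.~Rost. The stopping distributions of a Markov process. \emph{Invent. Math.} 14 (1971), 1--16.

\bibitem{Ro76} H.~Rost. Skorokhod stopping times of minimal variance. In \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976, 194--208.

\end{thebibliography}
\end{document}
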